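\documentclass[a4paper,12pt]{article}
\usepackage[square]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}

\newcommand{\mm}{\mathit{maximin}}
\newcommand{\opt}{\mathit{opt}}
\newcommand{\free}{\mathit{free}}
\newcommand{\eps}{\varepsilon}

\title{The Sweep Method: A Fast Extension of the D'Hondt Method with a Maximin Support Guarantee}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The maximin support method extends the D'Hondt method to approval-based multiwinner elections, at the cost of one linear program for every seat and candidate. We propose the sweep method, which has the same axiomatic properties: it extends the D'Hondt method, is house monotonic and weakly support monotonic, and satisfies proportional justified representation. It approximates the optimal maximin support within a factor of $2+\eps$ for all committee sizes at once, using only a polylogarithmic number of maximum flow computations. It can be run in almost-linear time when the ballots are short or the electorate is large. If house monotonicity is not required, a proportional committee with the same guarantee can always be found in almost-linear time.
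\end{abstract}

\section{Introduction}

In an approval-based multiwinner election, every voter names the candidates she finds acceptable, and $k$ winners have to be chosen. If the winners are meant to represent the electorate, a natural model is the D'Hondt method of apportionment \citep{BY}, but that method needs party lists. The \emph{maximin support method} (MMS) of \citet{MMS} removes this restriction. It runs in polynomial time and satisfies house monotonicity, weak support monotonicity and proportional justified representation (PJR). \citet{CS} later showed that it also approximates the optimal maximin support within a factor of $2$.

The weak point of MMS is its cost: with $m$ candidates, it solves up to $km$ linear programs. Consider, for example, a proof-of-stake network that elects hundreds of validators every few hours. There, the maximin support measures how expensive it is for an attacker to capture seats. \citet{CS} found MMS too slow for this purpose. They proposed \emph{Phragmms}, which needs $k$ parametric flow computations and achieves the factor $3.15$, and \emph{LazyMMS}, which achieves $2+\eps$ with at least one such computation per candidate. Phragm\'en's sequential rule needs no flows, but achieves no constant factor.

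In this paper we show that one need not choose between speed and the guarantees of MMS. We define the \emph{sweep method}, which has all the axiomatic properties listed above and achieves the factor $2+\eps$ for every $k$. Let $E$ be the size of the election and $\Delta$ the length of the longest ballot. For fixed $\eps$, the method performs a polylogarithmic number of maximum flow computations. Up to logarithmic factors, its remaining cost is
\[
E\cdot\min\{k,\Delta\}\qquad\text{or}\qquad E+k^2\Delta ,
\]
depending on which of two versions is used. The first version is anonymous, and it takes almost-linear time if the ballots are short. The second breaks ties among voters by a fixed order. It takes almost-linear time if $k^2\Delta=O(E)$, for instance if $n$ voters cast ballots of comparable length and $k=O(\sqrt n)$. In this range it improves on the $O(kE)$ bound for Phragm\'en's sequential rule as well. PJR holds exactly in both versions, and both PJR and the approximation factor can be verified in linear time.

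The method rests on two observations. First, a winner who holds twice the required support can afford to give a newcomer everything the newcomer needs. This yields a simple test that is strong enough for the factor $2$. Second, one scan of the candidates with this test fills a constant fraction of the seats that are still missing, so flows need to be recomputed only rarely.

Section~\ref{sec:prel} fixes notation and Section~\ref{sec:review} reviews MMS. Section~\ref{sec:bound} proves the upper bound on the maximin support that drives the analysis. Section~\ref{sec:method} defines the sweep method, and Section~\ref{sec:prop} establishes its properties. Section~\ref{sec:comp} compares it with other extensions of the D'Hondt method, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prel}

An \emph{election} is a tuple $\sigma=(N,C,\mathcal A,k)$ with voters $N=\{1,\dots,n\}$, a set $C$ of $m$ candidates, ballots $\mathcal A=(A_1,\dots,A_n)$ with $A_i\subseteq C$, and $1\le k\le m$. A \emph{rule} $R$ selects a set $R(\sigma)$ of $k$ winners. Ties between candidates are broken by a fixed priority order. We write $N_c$ for the set of voters who approve $c$, and $N_D=\bigcup_{c\in D}N_c$. The set of candidates with $N_c\ne\emptyset$ is denoted by $C^+$. Further,
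\[
E=n+m+\sum_{i\in N}|A_i|,\qquad \Delta=\max_{i\in N}|A_i|,\qquad \Lambda=\log_2(2nm).
\]

In a \emph{party-list election}, $C$ is partitioned into parties $P_j$, and every ballot is one of the parties. If party $P_j$ has $v_j$ votes, the D'Hondt method awards the seats to the $k$ largest quotients $v_j/s$ with $1\le s\le|P_j|$. A rule \emph{extends} the D'Hondt method if it distributes the seats in this way in all party-list elections.

Running times count arithmetic operations, as is usual for Phragm\'en's sequential rule. A maximum flow in a network with $O(E)$ arcs and polynomially bounded integer capacities can be computed deterministically in time $E^{1+o(1)}$ \citep{flow}. We call a bound of this form \emph{almost linear}.

\section{Review of the Maximin Support Method}\label{sec:review}

Let $D\subseteq C$ be nonempty. Suppose that each voter splits one unit of weight among the members of $D$ that she approves. The \emph{maximin support} $\mm(\sigma,D)$ is the largest value that the support of the least supported member of $D$ can take. Let
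\[
\opt_k=\max_{D\subseteq C,\ |D|=k}\mm(\sigma,D).
\]
Starting from $W=\emptyset$, MMS repeatedly adds a candidate $c$ that maximizes $\mm(\sigma,W\cup\{c\})$. Its cost comes from evaluating this quantity anew for every candidate in every round.

A distribution of the voters' weights is \emph{balanced} if each voter supports only those of her approved winners that have the least support. One is obtained by minimizing the sum of the squared supports, which is a parametric flow problem. We call its computation a \emph{balancing step}. Phragmms \citep{CS} performs one balancing step per round. It then tests whether a candidate could collect support $q$ if every winner kept exactly $q$, by reducing all its contributions in proportion. The test used below is a modification of this one.

\section{A Bound on the Maximin Support}\label{sec:bound}

It is convenient to let voters keep part of their weight. An \emph{assignment} for $D\subseteq C$ is a function $h:N\times D\to[0,1]$ such that $h(i,c)=0$ for $c\notin A_i$, and such that the \emph{load} $\sum_{c\in D}h(i,c)$ of each voter $i$ is at most $1$. The rest of her unit weight is \emph{free}. For any candidate $c$, let $\free_h(c)$ be the total free weight of the voters in $N_c$.

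A \emph{$q$-assignment} is an assignment in which every member of $D$ receives exactly $q$. If one exists, $D$ is \emph{affordable at price $q$}. For nonempty $D$, this is equivalent to $\mm(\sigma,D)\ge q$.

\begin{lemma}\label{lem:augment}
Let $D$ be affordable at price $q$, and let $h$ be an assignment for $D$ in which no member receives more than $q$. Then there is a $q$-assignment for $D$ in which no voter has a smaller load than in $h$. It can be found with one maximum flow computation.
\end{lemma}

\begin{proof}
Join a source to each voter with capacity $1$, each voter to the members of $D$ that she approves, and each member of $D$ to a sink with capacity $q$. Then $h$ is a flow, and the maximum flow value is $q|D|$. Augment $h$ to a maximum flow along simple paths. No such path enters the source, so no load decreases. The augmentation is a maximum flow in the residual network with the arcs into the source deleted.
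\end{proof}

Now fix $q>0$, $\gamma\ge2$ and a vector $x\in[0,1]^N$. Call a candidate $c$ \emph{charged} if at least one of the following holds:
\begin{itemize}
\item[(a)] $\sum_{i\in N_c}(1-x_i)\le q$;
\item[(b)] $x_i\ge1/\gamma$ for all $i\in N_c$.
\end{itemize}
Define
\[
B(x)=\frac1q\sum_{i\in N}x_i+|\{c\in C: c\text{ is not charged}\}|.
\]

\begin{lemma}\label{lem:bound}
Every set that is affordable at price $\gamma q$ has at most $B(x)$ members.
\end{lemma}

\begin{proof}
Let $g$ be a $\gamma q$-assignment for $D$. If $c\in D$ satisfies (a), then
\[
\sum_{i\in N_c}g(i,c)\,x_i\ \ge\ \gamma q-\sum_{i\in N_c}(1-x_i)\ \ge\ (\gamma-1)q\ \ge\ q .
\]
If $c\in D$ satisfies (b), the left-hand side is at least $\gamma q/\gamma=q$. Since $\sum_c g(i,c)\le1$ for each voter $i$, summing over the charged members of $D$ shows that there are at most $\frac1q\sum_i x_i$ of them.
\end{proof}

\section{The Sweep Method}\label{sec:method}

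Fix $0<\eps\le1$, and let
\[
K=\lceil4/\eps\rceil,\qquad \gamma=2+1/K .
\]
The \emph{grid prices} are the numbers $2^a(1+b/K)$ with $a\in\mathbb Z$ and $b\in\{0,\dots,K-1\}$. Consecutive grid prices differ by a factor of at most $1+1/K$.

The method lowers a price $q$ and maintains a set $W$ of winners that is affordable at that price. It is built from two procedures, \emph{passes} and \emph{descents}.

All flows are computed in the following way. Voters who approve no winner are omitted. Voters who approve the same winners are merged into one node, and these nodes are listed in lexicographic order. A fixed deterministic algorithm is applied, and the flow through each node is divided equally among its voters.

\paragraph{Passes.} A pass at a grid price $q$ has three steps.
\begin{enumerate}
\item Compute an assignment $f$ for $W$ of maximum total weight in which no winner receives more than $\gamma q$. Let $L$ be the smallest set that contains every winner who receives less than $\gamma q$, and every winner who receives positive weight from a voter in $N_L$.

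Every voter in $N_L$ has load $1$, since otherwise there would be an augmenting path. She gives all her weight to $L$. Hence each winner outside $L$ receives $\gamma q$, entirely from voters outside $N_L$.

\item Apply Lemma~\ref{lem:augment} to the restriction of $f/\gamma$ to $L$. This gives a $q$-assignment for $L$ in which every voter in $N_L$ has load at least $1/\gamma$. Combine it with the restriction of $f$ to $W\setminus L$.

\item Call a winner \emph{open} while it receives at least $2q$, and \emph{closed} otherwise. Let $x_i$ be the weight that voter $i$ currently gives to closed winners. Scan the unelected candidates once, in priority order, and elect $c$ if
\begin{equation}\label{eq:test}
\sum_{i\in N_c}(1-x_i)\ \ge\ q .
\end{equation}
In that case choose $\lambda$ with $\sum_{i\in N_c}\min\{\lambda,1-x_i\}=q$. Each $i\in N_c$ gives $\min\{\lambda,1-x_i\}$ to $c$. She takes this first from her free weight, and then from the open winners that she supports, in priority order. Afterwards the open winners and $x$ are updated.
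\end{enumerate}
A \emph{sweep} at price $q$ consists of $(2K+2)\lceil\log_2(m+1)\rceil$ consecutive passes.

\paragraph{Descents.} A descent leads from a grid price $q_0$ to the next smaller grid price $q_1$. It starts by computing a $q_0$-assignment $h$ for $W$ with one flow. The price $q$ then falls continuously, and every winner releases weight so that it always receives exactly $q$. An unelected candidate $c$ is \emph{eligible} if $\free_h(c)\ge q$. Whenever there is an eligible candidate, including at $q=q_0$ and $q=q_1$, the first one in priority order is elected and takes $q$ of the free weight of its supporters. There are two versions.

In a \emph{proportional descent}, each winner reduces all its contributions in proportion. A new winner takes equal amounts from its supporters as far as their free weights allow, as in step~3. This is the continuous form of Phragm\'en's sequential rule \citep{Janson,PS}, started from the given loads.

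In a \emph{queue descent}, $h$ is first modified so that the pairs $(i,w)$ with $h(i,w)>0$ form a forest. The weight of each voter is viewed as a unit interval. It is cut into one piece for each winner she supports and one piece for her free weight. Every piece has an \emph{age}, initially $0$. A winner releases one piece at a time, youngest first, with ties broken by voter number and position in the interval. A new winner takes the free pieces of its supporters in the order of voter numbers, cutting a piece if only part of it is free or needed. The age of each piece that it takes increases by one.

\begin{definition}
The \emph{sweep method} starts with $W=\emptyset$ at a grid price above $n$. It alternates between a sweep at the current grid price and a descent to the next one. It stops as soon as $|W|=k$ or $W=C^+$. Any remaining seats are filled in priority order.
\end{definition}

Nobody is elected at a price above $n$, so the starting price does not affect the outcome. The next lemma is the core of the analysis.

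\begin{lemma}\label{lem:pass}
Suppose that a pass at price $q$ starts with a set $W$ that is affordable at price $q$, and elects $a$ further candidates. Then the winners remain affordable at price $q$ throughout the pass, and the final vector $x$ satisfies
\[
B(x)\ \le\ |W|+(2K+2)\,a .
\]
\end{lemma}

\begin{proof}
An election takes at most $q$ from each open winner and nothing from closed winners. So every winner always receives at least $q$. Closed winners stay closed, and therefore $x$ never decreases.

The members of $L$ and the $a$ new winners are closed and receive $q$ each. A member of $W\setminus L$ starts with $\gamma q$, so it closes only after losing more than $q/K$. The total loss is at most $aq$. Thus at most $Ka$ members of $W\setminus L$ are closed at the end, and each receives less than $2q$. It follows that
\[
\frac1q\sum_{i\in N}x_i\ \le\ |L|+a+2Ka .
\]
A candidate who is still unelected failed test \eqref{eq:test} during the scan, so it satisfies (a) for the final $x$. The members of $L$ satisfy (b) by step~2. Hence at most $|W\setminus L|+a$ candidates are not charged. Adding the two estimates proves the claim.
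\end{proof}

\begin{lemma}\label{lem:sweep}
If a sweep at price $q$ ends with fewer than $k$ winners, then one of its passes ends with a vector $x$ such that $B(x)<k$. In particular, $\opt_k<\gamma q$.
\end{lemma}

\begin{proof}
Suppose that $B(x)\ge k$ after every pass. By Lemma~\ref{lem:pass}, each pass then multiplies $k-|W|$ by at most $1-\frac1{2K+2}$. After the sweep,
\[
k-|W|\ \le\ m\,e^{-\lceil\log_2(m+1)\rceil}\ <\ 1,
\]
a contradiction. The last statement follows from Lemma~\ref{lem:bound}.
\end{proof}

\begin{theorem}\label{th:time}
The sweep method performs $O(\eps^{-2}\Lambda^2)$ maximum flow computations. Each network has $O(E)$ arcs, and its capacities can be scaled to integers that are polynomial in $n$, $m$ and $1/\eps$. The number of further operations is
\[
O\big(\eps^{-2}\Lambda^3E+\Lambda E\min\{k,\Delta\}\big)\quad\text{with proportional descents,}
\]
and
\[
O\big(\eps^{-2}\Lambda^3(E+k^2\Delta)\big)\quad\text{with queue descents.}
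\]
\end{theorem}

\begin{proof}
We may assume that $1\le k\le|C^+|$. Then $\opt_k\ge1/k$, because each voter can split her weight equally among her approved members of any $k$-subset of $C^+$. By Lemma~\ref{lem:sweep}, the method stops no later than in the sweep at the first grid price below $1/(\gamma k)$. Starting from the smallest grid price above $n$, it therefore visits $O(K\Lambda)$ grid prices. At each of them it performs $O(K\Lambda)$ passes and one descent.

A pass uses two flows and a descent uses one. These flows depend only on $W$ and the grid price. Their capacities become polynomially bounded integers when multiplied by $K^2(2K+1)$ and a suitable power of $2$.

Apart from the flows, a pass takes $O(\Lambda E)$ operations. Merging voters and finding the values $\lambda$ require only sorting. Each test costs $O(1+|N_c|)$. A voter who pays for a new winner exhausts all but the last of the contributions that she draws on. Finally, each winner closes at most once.

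In a proportional descent, let $y_i$ be the load of voter $i$ divided by $q$. This value is constant between elections, and $c$ is eligible exactly when
\[
q\ \le\ \frac{|N_c|}{1+\sum_{i\in N_c}y_i}.
\]
We handle the elections at $q_0$ by one scan in priority order, and keep these thresholds in a heap. Electing $w$ changes $y_i$ only for $i\in N_w$. So the number of heap updates over the whole run is at most $\sum_i|A_i\cap W|\,|A_i|\le E\min\{k,\Delta\}$, where $W$ is the final set of winners. Queue descents are treated in Appendix~\ref{app:queue}.\footnote{All numbers have polynomial length. They are recomputed from a flow at the start of each pass and descent. After that, each election multiplies their common denominator (that of the $y_i$, in a proportional descent) by an integer of size at most $n+k$.}
\end{proof}

\begin{example}
Let $k=2$. Six voters approve $\{w\}$, four approve $\{w,c\}$, and three approve $\{d\}$. With proportional descents, $w$ is elected at price $10$. In a descent, $d$ would become eligible at price $3$, and $c$ only at price $20/7<3$. This is why Phragm\'en's sequential rule and Phragmms return $\{w,d\}$, whose maximin support is $3$. In the sweep at price $4$, however, $w$ receives $4\gamma\le9$ and is open. Thus $x=0$, and $c$ passes test \eqref{eq:test}. The sweep method returns $\{w,c\}$, whose maximin support $4$ is optimal.
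\end{example}

\section{Properties of the Sweep Method}\label{sec:prop}

We now show that the speed-up costs none of the axiomatic properties that \citet{MMS} established for MMS. All results in this section hold for both kinds of descent.

With proportional descents the method is also anonymous, since no step refers to the numbers of the voters. With queue descents it can be made anonymous in distribution by numbering the voters at random.

\subsection{D'Hondt Extension}

\begin{theorem}
The sweep method extends the D'Hondt method.
\end{theorem}

\begin{proof}
Consider a party-list election, and let $s_j$ be the current number of winners from $P_j$. In any $q$-assignment, the voters of $P_j$ have free weight $v_j-s_jq$. So in a descent, an unelected member of $P_j$ is eligible exactly when $q\le v_j/(s_j+1)$.

At the end of a descent, every party with an unelected member satisfies $v_j<(s_j+1)q$. No larger set of winners is then affordable at price $q$. By Lemma~\ref{lem:pass}, the following sweep elects nobody. Hence the seats are awarded in decreasing order of the D'Hondt quotients.
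\end{proof}

\subsection{House Monotonicity}

A rule is \emph{house monotonic} if the winners for $k$ seats are always among the winners for $k+1$ seats. The sweep method uses $k$ only to decide when to stop, which gives the following.

\begin{theorem}
The sweep method is house monotonic.
\end{theorem}

\subsection{Support Monotonicity}

\begin{definition}
A rule $R$ is \emph{weakly support monotonic} if the following holds for every election $\sigma$ and every nonempty $G\subseteq R(\sigma)$. Let $\sigma'$ arise from $\sigma$ either by adding $G$ to a ballot that is disjoint from $G$, or by adding a voter $n+1$ with ballot $G$. Then $R(\sigma')\cap G\ne\emptyset$.
\end{definition}

The proof follows the idea used by \citet{MMS} for MMS.

\begin{theorem}
The sweep method is weakly support monotonic.
\end{theorem}

\begin{proof}
Run the method on $\sigma$ and $\sigma'$ from the same grid price above $n+1$. The flows, the releases and the payments depend only on the approvals of elected candidates. A voter who approves no winner is entirely free. The approvals of an unelected candidate are read only in test \eqref{eq:test} and in the test for eligibility.

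Suppose that the two runs have agreed so far and have elected no member of $G$. Then each test of a candidate outside $G$ has the same result in both runs, and a member of $G$ that passes a test in $\sigma$ also passes it in $\sigma'$. So the runs agree until the run on $\sigma'$ elects a member of $G$. This happens no later than the run on $\sigma$ elects one.

It remains to consider the case that the run on $\sigma$ stops without electing a member of $G$, and the runs have agreed up to that point. As $G\subseteq R(\sigma)$, it has then elected all candidates approved in $\sigma$, and fewer than $k$ of them. The approved candidates that remain in $\sigma'$ are those in $G$, so one of them is elected next.
\end{proof}

\subsection{Proportional Representation}

A group $S\subseteq N$ is \emph{$\ell$-cohesive} if $|S|\ge\ell n/k$ and $|\bigcap_{i\in S}A_i|\ge\ell$. A set $W$ of $k$ winners provides \emph{PJR} if $|W\cap\bigcup_{i\in S}A_i|\ge\ell$ for every $\ell\in\{1,\dots,k\}$ and every $\ell$-cohesive group $S$ \citep{PJR}. It is \emph{priceable} if, for some $p>0$, it has a $p$-assignment $h$ with $\free_h(c)\le p$ for all $c\notin W$ \citep{PS}.

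\begin{theorem}\label{th:pjr}
The sweep method satisfies PJR. If $k\le|C^+|$, its outcome is priceable.
\end{theorem}

\begin{proof}
If $k>|C^+|$, all approved candidates are elected and PJR holds. Otherwise, let $W$ be the outcome and let $p$ be the price at which the last winner is elected. Then $W$ is affordable at price $p$.

The price first reaches $p$ during a descent. Let $W_0\subseteq W$ be the winners and $h_0$ the $p$-assignment at that moment, before any election at price $p$. At each larger price of this descent, elections continued until nobody was eligible. Free weights change continuously between elections, so $\free_{h_0}(c)\le p$ for all $c\notin W_0$. By Lemma~\ref{lem:augment}, $W$ has a $p$-assignment $h$ whose loads are at least those of $h_0$. Hence $W$ is priceable.

That priceability implies PJR is due to \citet{PS}; we recall the argument. Let $c\notin W$ and $S\subseteq N_c$, and suppose that the voters in $S$ together approve fewer than $\ell\le k$ winners. Put $\varphi=\free_h(c)/p\le1$. Then $|S|\le(\ell-1+\varphi)p$ and $n\ge(k+\varphi)p$. Therefore
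\[
|S|\ \le\ \frac{\ell-1+\varphi}{k+\varphi}\,n\ \le\ \frac{\ell n}{k+1}\ <\ \frac{\ell n}{k}.
\]
A group that violates PJR would have a commonly approved candidate $c\notin W$, so no such group exists.
\end{proof}

The same argument gives the stronger axiom PJR+ of \citet{BP}.

\subsection{Maximin Support}

\begin{theorem}\label{th:approx}
For every $k$, the outcome $W$ of the sweep method satisfies
\[
\mm(\sigma,W)\ \ge\ \frac{\opt_k}{2+\eps}.
\]
The method also yields a certificate from which this inequality and PJR can be verified with $O(E)$ operations.
\end{theorem}

\begin{proof}
If $k>|C^+|$, then $\opt_k=0$ and both claims are immediate. Otherwise, let $p$ be the price at which the last winner is elected, so that $\mm(\sigma,W)\ge p$. Let $q$ be the smallest grid price greater than $p$. The sweep at $q$ ended with fewer than $k$ winners. By Lemma~\ref{lem:sweep},
\[
\opt_k\ <\ \gamma q\ \le\ \Big(2+\frac1K\Big)\Big(1+\frac1K\Big)p\ \le\ (2+\eps)\,p .
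\]

The certificate consists of $p$ and $q$, the final assignment, the assignment $h_0$ from the proof of Theorem~\ref{th:pjr}, and the vector $x$ from Lemma~\ref{lem:sweep}. The verifier checks that each winner receives at least $p$ in the final assignment, and that $h_0$ is a $p$-assignment for a subset of $W$ with $\free_{h_0}(c)\le p$ for all $c\notin W$. It also checks that $B(x)<k$ and $\gamma q\le(2+\eps)p$. Each check takes $O(E)$ operations.
\end{proof}

The descents serve to make PJR hold at every committee size. For a single size they can be omitted.

\begin{theorem}\label{th:single}
For a given $k$, a set $W$ of $k$ winners that provides PJR and satisfies $\mm(\sigma,W)\ge\opt_k/(2+\eps)$ can be computed with $O(\eps^{-2}\Lambda^2)$ maximum flow computations and $O(\eps^{-2}\Lambda^3E)$ further operations. For fixed $\eps$, this is almost-linear time in every election.
\end{theorem}

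\begin{proof}
Assume that $k\le|C^+|$. Start with all weight free and scan the candidates once. Elect a candidate whenever its supporters have free weight at least $n/k$, and give it $n/k$ of that weight. At most $k$ candidates are elected, and every other candidate ends with free weight less than $n/k$. So a group that has an unelected common candidate and approves fewer than $\ell$ winners in total has fewer than $\ell n/k$ members. Adding further winners therefore yields a committee that provides PJR.

Now perform sweeps at the grid prices below $n/k$, in decreasing order, until there are $k$ winners. Let $p$ be the price of the last election. If $(1+1/K)p\ge n/k$, the approximation follows from $\opt_k\le n/k$. Otherwise the smallest grid price above $p$ has been swept, and we conclude as in Theorem~\ref{th:approx}. The cost is that of the sweeps in Theorem~\ref{th:time}.
\end{proof}

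\section{Comparison With Other D'Hondt Extensions}\label{sec:comp}

Table~\ref{tab:comp} lists the closest earlier rules. All of them satisfy PJR. The approximation factors in the first four rows, and the rules LazyMMS and Phragmms, are due to \citet{CS}. PJR for Phragm\'en's sequential rule was shown by \citet{BFJL}.

\begin{table}[htb]
\centering
\small
\begin{tabular}{lll}\toprule
\textbf{Rule} & \textbf{Factor} & \textbf{Cost for fixed $\eps$}\\\midrule
MMS & $2$ & $O(km)$ balancing steps\\
LazyMMS & $2+\eps$ & $O(m)$ balancing steps\\
Phragmms & $3.15$ & $O(k)$ balancing steps\\
seq-Phragm\'en & not constant & $O(kE)$\\\midrule
Sweep, proportional & $2+\eps$ & $E^{1+o(1)}+O(\Lambda E\min\{k,\Delta\})$\\
Sweep, queue & $2+\eps$ & $E^{1+o(1)}+O(\Lambda^3k^2\Delta)$\\
Theorem~\ref{th:single} (one size) & $2+\eps$ & $E^{1+o(1)}$\\\bottomrule
\end{tabular}
\caption{Approximation factors for the maximin support, and running times. Each balancing step solves a flow problem on the winners and their supporters.}
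\label{tab:comp}
\end{table}

\subsection{Phragm\'en's Sequential Rule}

Removing the sweeps and the recomputation of the assignment from the proportional version leaves Phragm\'en's sequential rule. The sweeps thus add a constant approximation factor to that rule at almost-linear extra cost. The queue version saves time because a winner does not return a small amount to each of its supporters whenever the price falls.

\subsection{LazyMMS and Phragmms}

The idea of scanning the candidates against a fixed threshold comes from LazyMMS. That rule tunes the threshold to the given $k$ and solves a flow problem for each candidate. The idea of a test that reads only the supporters of a candidate comes from Phragmms, as does linear-time verification, which \citet{CS} obtained for the factor $3.15$.

Test \eqref{eq:test} differs from the Phragmms test in that it treats the whole weight of an open winner's supporters as available. This change alone brings the factor down to exactly $2$, if one is willing to perform $k$ balancing steps.

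To see this, take a balanced distribution for the current set $W$. Let $\ell_i$ be the common support of the winners whom voter $i$ supports, with $\ell_i=\infty$ if she approves none. Let $q_W=\mm(\sigma,W)$, with $q_\emptyset=\infty$. For $0<q\le q_W$, put $x_i=q/\ell_i$ if $\ell_i<2q$, and $x_i=0$ otherwise. The \emph{score} of a candidate $c\in C^+\setminus W$ is the largest $q\le q_W$ for which \eqref{eq:test} holds. It exists because the left-hand side of \eqref{eq:test} is non-increasing and left-continuous in $q$.

\begin{theorem}
For $k\le|C^+|$, repeatedly electing a candidate with the highest score gives a set $W$ of $k$ winners with $\mm(\sigma,W)\ge\opt_k/2$.
\end{theorem}

\begin{proof}
Suppose that $|W|=j$ and $q_W\ge\opt_j/2$, where $\opt_0=\infty$. Let $c$ have the highest score $s$. Reduce each winner with support below $2s$ to $s$, in proportion. The other winners can each lose $s$. So $c$ can collect $s$, and $W\cup\{c\}$ is affordable at price $s$. If $s=q_W$, then $s\ge\opt_j/2\ge\opt_{j+1}/2$.

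Otherwise take any $q$ with $s<q\le q_W$, and let $L$ be the set of winners with support below $2q$. Then $\sum_ix_i=q|L|$. All unelected candidates satisfy (a). The members of $L$ satisfy (b) with $\gamma=2$, because the distribution is balanced. Hence $B(x)\le j$, and Lemma~\ref{lem:bound} gives $\opt_{j+1}<2q$. Letting $q$ tend to $s$ shows that $s\ge\opt_{j+1}/2$.
\end{proof}

\section{Conclusions}\label{sec:concl}

The sweep method keeps the axiomatic properties of the maximin support method and, up to $\eps$, its approximation factor. It replaces $km$ linear programs by a polylogarithmic number of maximum flows.

The strongest statement of this kind would be an anonymous rule with all these properties that runs in almost-linear time in every election. We have not obtained it. Our house monotonic rules are almost linear when the ballots are short or $k^2\Delta=O(E)$, and in the latter case the rule uses an order of the voters. By Theorem~\ref{th:single}, the remaining cost comes entirely from maintaining exact PJR at all intermediate sizes.

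Nor does the method strengthen PJR to extended justified representation. Whether any house monotonic rule satisfies that axiom remains open \citep{BF}.

\appendix

\section{Proof of Theorem~\ref{th:time} for Queue Descents}\label{app:queue}

Consider a queue descent from $q_0$ to $q_1$ in which $j$ candidates are elected. Recall that $q_0-q_1\le q_1/K$ and $K\ge4$. If the method stops during the descent, we take that moment as its end. We first show that no weight changes hands often.

\begin{lemma}\label{lem:age}
All ages in the descent are $O(\Lambda)$.
\end{lemma}

\begin{proof}
Let $M_s$ be the total weight that has age at least $s$ at the end of the descent. Weight of positive age has been taken by a new winner, so $M_1\le kq_0\le2kq_1$.

Let $s\ge1$. Weight that reaches age $s+1$ was first released at age $s$ by some winner. From then on, this winner holds only weight of age at least $s$, because it releases its youngest piece first and acquires nothing new. It still holds at least $q_1$ at the end. So there are at most $M_s/q_1$ such winners, and each of them releases at most $q_0-q_1\le q_1/K$ in total.

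It follows that $M_{s+1}\le M_s/4$, and that $M_{s+1}=0$ if $M_s<q_1$. Hence no age exceeds $2+\log_4(2k)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:time}, continued]
The forest is obtained by standard cycle cancelling. Insert the pairs $(i,w)$ with $h(i,w)>0$ one at a time. When a pair closes a cycle, shift weight alternately around the cycle until some pair has weight $0$, and delete that pair. This preserves all loads and supports. With dynamic trees \citep{ST} it takes $O(\Lambda E)$ operations.

Next we count pieces. Let $d_i$ be the degree of voter $i$ in the forest. Since there are at most $k$ winners, $\sum_i\max\{d_i-1,0\}\le k$. Each election makes at most $k$ cuts: at most one in the piece that each earlier winner is releasing, and at most one in the last piece taken. So at the end of the descent, voter $i$ has at most $2+e_i$ pieces, where $e_i\ge0$ and
\[
\sum_{i\in N}e_i\ \le\ k(j+1).
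\]

An \emph{event} for voter $i$ occurs when a winner starts or finishes releasing one of her pieces, or when one of her pieces is taken. Charge each event to a final piece contained in the piece concerned, together with its age just before the event. Each such combination is charged at most three times. By Lemma~\ref{lem:age}, voter $i$ has $O((2+e_i)\Lambda)$ events.

Between events, the free weight of every voter is an affine function of $q$. Hence $\free_h(c)=\alpha_c-\beta_cq$, where $\beta_c$ is the number of pieces of voters in $N_c$ that are being released. So $c$ is eligible exactly when $q\le\alpha_c/(1+\beta_c)$. As before, the elections at $q_0$ are handled by one scan. We keep these thresholds in a heap, together with the prices at which the current releases finish. An event for voter $i$ changes $\alpha_c$ and $\beta_c$ only for $c\in A_i$, and therefore costs $O(\Lambda|A_i|)$ operations. The whole descent costs
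\[
O\Big(\Lambda E+\Lambda^2\sum_{i\in N}|A_i|(2+e_i)\Big)=O\big(\Lambda^2(E+\Delta k(j+1))\big).
\]

There are $O(K\Lambda)$ descents, and their values of $j$ add up to at most $k$. Their total cost is thus $O(K\Lambda^3(E+k\Delta)+\Lambda^2k^2\Delta)$. Together with the $O(K^2\Lambda^3E)$ operations of the passes, this gives the stated bound.
\end{proof}

\end{document}
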